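\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\newcommand{\hh}{\mathfrak h}
\newcommand{\DD}{\mathcal D}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Fixed-time complete sets of solutions in crossed and longitudinal electromagnetic fields with a general transverse profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider crossed fields combined with longitudinal electric and magnetic fields, all travelling at the speed of light. For crossed fields linear in the transverse coordinates, Bagrov, Baldiotti and Gitman found solutions of the Klein--Gordon and Dirac equations that are orthogonal and complete on a null-plane. In the presence of a longitudinal electric field, however, every null-plane misses part of the states. We construct solutions in the whole space-time, including the missing ones, and prove orthogonality and completeness at fixed time. The result holds in a much wider class: the crossed fields need only have a bounded transverse gradient, the longitudinal magnetic field may be inhomogeneous, and the electric field may change sign infinitely often. In general the solutions are expressed through a two-dimensional evolution operator. For linear fields they reduce to a linear system of ordinary differential equations and have no caustic singularities. We also find the exact scattering matrix of the Dirac equation.
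\end{abstract}

\section{Introduction}

Exact solutions of the Klein--Gordon and Dirac equations can be used to quantize a charged field in an external background once they are known to be orthogonal and complete on a Cauchy surface \cite{FGS}. For backgrounds that travel at the speed of light, solutions are naturally normalized on the null-planes $\xi=t-z=\mathrm{const}$, and the passage to $t=\mathrm{const}$ is a separate problem. For a plane wave it was solved in \cite{Zak,BF,Boca,FR,DiP}. Other solvable travelling backgrounds are a plane wave with a longitudinal magnetic field \cite{Red}, the electromagnetic vortex \cite{BB,BBR}, and the beams of \cite{AP}. Bagrov, Baldiotti and Gitman \cite{BBG} treated the general crossed field linear in $x,y$, together with arbitrary longitudinal fields $E_z(\xi)$ and $H_z(\xi)$. They reduced both wave equations to linear ordinary differential equations and proved orthogonality and completeness on a null-plane. Their solutions are singular at caustics and at the zeros of the kinetic momentum $p=P^0-P_z$, and they are not continued through these points.

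The zeros of $p$ are where pairs are created. For constant $E_z$, possibly with a constant $H_z$ and a plane wave, complete sets and Green functions are well known \cite{NN,FGS}; see \cite{Li} for a recent treatment of uniform fields. For variable $E_z(\xi)$, Tomaras, Tsamis and Woodard \cite{TTW} derived the rule $p\to p+i0$ and showed that null-plane data must be supplemented by data on a second characteristic. Their solution was extended to include a constant magnetic field \cite{SW} or a plane wave \cite{HIM}. In all these solutions the field strengths are independent of $x,y$, and pair creation is evaluated for $E_z$ of one sign. For fields with transverse structure, Ilderton \cite{Ild} gave a path-integral argument that the effective action is local in $\xi$. That argument does not produce wave functions.

Here we construct global solutions, and prove their orthogonality and completeness at fixed time, for fields with a general transverse profile and with any number of sign changes of $E_z$. Each zero of $p$ contributes its own family of solutions, which vanish on one side of that zero. To our knowledge, the result is new already for the fields of \cite{BBG}. For those fields the solutions require only the classical linear equations of motion. For a general profile they are expressed through a two-dimensional evolution operator, for which we claim no closed form.

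Section 2 describes the classical trajectories that avoid a null-plane. The solutions are constructed in Section 3. The main results, relations (\ref{KGc}), (\ref{KGo}) and (\ref{Dc}), are proved in Section 4. Section 5 gives the scattering matrix. The estimates used in the proofs are collected in the Appendix.

We set $\hbar=c=1$, absorb the charge into the field, and take the mass $m>0$. We write $\eta=t+z$ and $v=(x,y)$, and a prime on a function means $\partial_\xi$. The potentials are
\begin{equation}
A^0=-A_z=\tfrac12 g(\xi),\qquad (A_x,A_y)=a(\xi,v), \label{pot}
\end{equation}
with smooth real $g$ and $a=(a_1,a_2)$. They give the fields
\begin{equation}
E_x=H_y=-a_1',\quad E_y=-H_x=-a_2',\quad E_z=g',\quad H_z=b=\partial_xa_2-\partial_ya_1 . \label{fld}
\end{equation}
By Faraday's law, every smooth field that depends only on $\xi,x,y$ and obeys $E_x=H_y$, $E_y=-H_x$ has this form. We make two assumptions:
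\begin{itemize}
\item[(a)] the first derivatives of $E_x,E_y$ with respect to $x,y$ are bounded in each slab $|\xi|\le\mathrm{const}$;
\item[(b)] on each of the half-lines $\xi<0$ and $\xi>0$, the field $E_z$ is bounded or does not change sign for large $|\xi|$.
\end{itemize}
Condition (b) places no restriction on the field in any finite slab. The fields of \cite{BBG} correspond, after a gauge transformation, to
\begin{equation}
a(\xi,v)=a_0(\xi)+N(\xi)v, \label{lin}
\end{equation}
where $N$ is an arbitrary real $2\times2$ matrix. They always satisfy (a). An example outside (\ref{lin}) is the field of a light-like charged bunch with any smooth density of compact support.

\section{Classical motion}

The potentials do not depend on $\eta$, so $\lambda=P^0-P_z+g$ is an integral of motion. Let
\begin{equation}
p(\xi)=\lambda-g(\xi),
\end{equation}
and let $P=(P_1,P_2)$ be the transverse kinetic momentum. With $\xi$ as the parameter, the Lorentz equations read
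\begin{equation}
v'=\frac Pp,\qquad P'=-\partial_\xi a+\frac bp\,(P_2,-P_1),\qquad \eta'=\frac{m^2+P^2}{p^2}. \label{cl}
\end{equation}

We call $\lambda$ \emph{regular} if all zeros $\xi_j$ of $p$ are simple, that is, if $g'_j\equiv g'(\xi_j)\ne0$. By Sard's theorem, almost every $\lambda$ is regular. For such $\lambda$ each bounded interval contains finitely many zeros, and we number the zeros in increasing order.

Put $X=(1+x^2+y^2)^{1/2}$. Below, $C$ denotes constants that may depend on the bounded range of $\xi$ considered. Condition (a) gives $|\partial_\xi a|\le CX$, so that
\[
|P|'\le CX,\qquad X'\le |P|/|p| .
\]
These inequalities are integrated in Appendix I. As $\xi\to\xi_j$, the momentum $P$ stays bounded and $v$ grows at most logarithmically. By (\ref{cl}), $|\eta|$ then grows like $|\xi-\xi_j|^{-1}$. Thus the trajectory approaches the plane $\xi=\xi_j$ as $t\to+\infty$ or $t\to-\infty$ and never crosses it.

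For a given $\lambda$, every interval between zeros therefore carries its own trajectories, of particles if $p>0$ and of antiparticles if $p<0$. A plane $t=\mathrm{const}$ meets all of them. A null-plane meets those of one interval only.

\section{Global solutions of the Klein--Gordon and Dirac equations}

From now on $P=-i\nabla_v-a$ and $Q=2i\partial_\eta-g$. In the coordinates $\xi,\eta,v$, the Klein--Gordon equation is
\begin{equation}
D\Phi=0,\qquad D=2iQ\,\partial_\xi-ig'-K,\qquad K(\xi)=P^2+m^2 . \label{KG}
\end{equation}
For the Dirac equation we take $\alpha_3=\sigma_3\otimes I$, $\alpha_{1,2}=\sigma_1\otimes\sigma_{1,2}$ and $\beta=\sigma_1\otimes\sigma_3$. For $\Psi=(\chi,\varphi)$ it becomes
\begin{equation}
Q\chi=M\varphi,\qquad 2i\partial_\xi\varphi=M\chi,\qquad M(\xi)=\sigma_1P_1+\sigma_2P_2+m\sigma_3 . \label{Dir}
\end{equation}
In the spinor case we put $K=M^2=P^2+m^2-b\sigma_3$.

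These operators act in the transverse space $\hh$, which is $L^2(\mathbb R^2)$ or $L^2(\mathbb R^2;\mathbb C^2)$, with product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. In both cases $K=L^\dagger L\ge m^2$, where $L$ is the column $(P_1,P_2,m)$ or $L=M$. We take $L$ on its maximal domain. Cutting off and mollifying shows that $C_0^\infty$ is a core, so $M$ is self-adjoint, and so is $K$. Limits of operators are understood in the strong sense.

The substitutions $\Phi=e^{-i\lambda\eta/2}p^{-1/2}u$ and $\varphi=e^{-i\lambda\eta/2}u$ lead to the same equation,
\begin{equation}
2ip(\xi)\,u'=K(\xi)\,u . \label{S}
\end{equation}
The operators $K(\xi)$ at different $\xi$ do not commute in general, so (\ref{S}) cannot be solved by an exponential.

\subsection{Passage through the zeros of $p$}

Let $U_\lambda(\xi,s)$ be the evolution operator of (\ref{S}) from $s$ to $\xi$. It exists and is unitary on every interval free of zeros. If $\lambda$ is replaced by $\mu=\lambda+i\varepsilon$ with $\varepsilon>0$, then $U_\mu(\xi,s)$ exists for all $\xi\ge s$, is analytic in $\mu$, and has norm at most one (see Appendix I).

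Let $\lambda$ be regular. To each zero we attach the operators
\begin{equation}
\nu_j=\frac{K(\xi_j)}{2g'_j},\qquad T_j=e^{-\pi|\nu_j|},\qquad R_j=(1\pm T_j^2)^{1/2}, \label{TR}
\end{equation}
with the upper sign for scalars and the lower sign for spinors. Since $\|T_j\|\le\exp(-\pi m^2/2|g_j'|)<1$, the operator $R_j$ is invertible.

The following two facts are proved in Appendix II. First, for $\xi$ in either of the two intervals adjacent to $\xi_j$, the limit
\begin{equation}
W_j(\xi)=\lim_{s\to\xi_j}U_\lambda(\xi,s)\,|p(s)|^{i\nu_j}, \label{W}
\end{equation}
taken from the side on which $\xi$ lies, exists and is unitary. Second, if $\xi_j$ is the only zero in $[s,\xi]$ and lies inside it, then
\begin{equation}
\lim_{\varepsilon\to+0}U_{\lambda+i\varepsilon}(\xi,s)=W_j(\xi)\,T_j\,W_j^\dagger(s). \label{cross}
\end{equation}
On intervals without zeros the same limit is $U_\lambda$. By multiplication, $U=U_{\lambda+i0}$ exists between any two points $s\le\xi$ that are not zeros.

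For each zero we now define an operator solution of (\ref{S}),
\begin{equation}
u_j(\xi)=\begin{cases}0,&\xi<\xi_j,\\ U(\xi,s)W_j(s)R_j,&\xi>\xi_j,\end{cases} \label{uj}
\end{equation}
where $s$ is any point just to the right of $\xi_j$. If the zeros are absent or bounded below, we add the solution $u_{-\infty}(\xi)=U(\xi,s_0)$ and put $\xi_{-\infty}=-\infty$. Here $s_0$ is the largest nonpositive integer to the left of all zeros. Sums over $j$ include this solution whenever it is present. With the zeros counted from $\xi=0$, all these objects are measurable in $\lambda$.

The wave functions are
\begin{equation}
\Phi_{\lambda,j}=\frac{e^{-i\lambda\eta/2}}{\sqrt{4\pi}}\,(p+i0)^{-1/2}u_j(\xi),\qquad
\Psi_{\lambda,j}=\frac{e^{-i\lambda\eta/2}}{\sqrt{4\pi}}\begin{pmatrix}2iM^{-1}u_j'(\xi)\\ u_j(\xi)\end{pmatrix}, \label{modes}
\end{equation}
applied to a constant vector of $\hh$. When this vector runs through an orthonormal basis $h_n$, we write $\Phi_{\lambda,j,n}$ and $\Psi_{\lambda,j,n}$. Away from the zeros, $2iM^{-1}u_j'=Mu_j/p$. Globally this component is a distribution, defined by moving $M^{-1}$ and then the derivative onto the test function. Appendix III shows that this is legitimate.

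The functions (\ref{modes}) solve (\ref{KG}) and (\ref{Dir}) in the whole space-time in the sense of distributions. Indeed, they do so away from the zeros, and the second equation in (\ref{Dir}) holds by definition. The remaining equations can be written so that $\partial_\xi$ acts only on $p^{1/2}u_j$ or on $pu_j$. These products tend to zero at each zero of $p$, so no terms concentrated there arise.

\subsection{Fields linear in $x,y$}

For the potentials (\ref{lin}), the operators above can be computed from the classical motion. We use complex Gaussian packets, as in \cite{MMT,Hag}. Let the $2\times2$ matrices $Z,Y$ solve
\begin{equation}
pZ'=\Pi,\qquad pY'=N^{T}\Pi,\qquad \Pi=Y-NZ,\qquad Z(s)=I,\quad Y(s)=iI . \label{ZY}
\end{equation}
This is the homogeneous transverse part of (\ref{cl}) in canonical variables. For a constant column $k_0$ and a constant spinor $\theta$, we have
\begin{align}
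&U_\mu(\xi,s)\,e^{-v^2/2+ik_0\cdot v}\theta=\frac1{\sqrt{\det Z}}\exp\Big\{\frac i2v\cdot\Gamma v+ik\cdot v-\frac i2\int_s^\xi\frac{(k-a_0)^2+m^2-b\sigma_3}{p}\,d\xi\Big\}\theta,\nonumber\\
&\Gamma=YZ^{-1},\qquad k=(Z^T)^{-1}\Big[k_0+\int_s^\xi Z'^{\,T}a_0\,d\xi\Big]. \label{gauss}
\end{align}
For scalars, $\theta$ and $b\sigma_3$ are omitted. The formula holds for all $\xi\ge s$ if $\Im\mu>0$, and between zeros if $\mu$ is real.

To verify it, note that (\ref{ZY}) implies
\[
(Z^TY-Y^TZ)'=0,\qquad \frac1{2i}(Z^\dagger Y-Y^\dagger Z)'=-\Im(p^{-1})\,\Pi^\dagger\Pi\ge0 .
\]
Hence $(Z^\dagger Y-Y^\dagger Z)/2i\ge I$. It follows that $\det Z$ never vanishes, that $\Gamma$ is symmetric, and that $\Im\Gamma>0$. In particular, there are no caustic singularities. Substitution of (\ref{gauss}) into (\ref{S}) gives the conditions
\[
p\Gamma'=-(\Gamma-N)^T(\Gamma-N),\quad pk'=-(\Gamma-N)^T(k-a_0),\quad p(\ln\det Z)'=\mathrm{tr}(\Gamma-N),
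\]
and all three follow from (\ref{ZY}).

The initial packets span a dense subspace of $\hh$, so (\ref{gauss}) determines the evolution operator. The operators $|p|^{i\nu_j}$ and $T_j$ have the form $\exp[-i\tau K(\xi_j)/2]$, with $\tau=-\ln|p|/g_j'$ and $\tau=-i\pi/|g'_j|$ respectively. They are given by the same formulas with constant coefficients and with $d\tau$ in place of $d\xi/p$. The operator $W_j$ then follows from (\ref{W}).

If $b=b(\xi_j)\neq0$, we may use the Landau states as the basis for the family $j$. Then $T_j$ and $R_j$ are numbers, with
\begin{equation}
T_j^2=\exp\Big[-\pi\,\frac{m^2+(2l+1)|b|-\zeta b}{|g'_j|}\Big],\qquad l=0,1,\dots, \label{landau}
\end{equation}
where $\zeta=\pm1$ for spinors and $\zeta=0$ for scalars.

\section{Orthogonality and completeness at fixed time}

We return to the general fields (\ref{fld}). Put $\kappa(\xi)=\operatorname{sgn}p(\xi)$ for scalars and $\kappa(\xi)=1$ for spinors. Let $\kappa_j$ be the value of $\kappa$ on the interval that begins at $\xi_j$. Both cases rest on the sum rule
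\begin{equation}
\sum_j\kappa_j\,u_j(\xi)u_j^\dagger(s)=U(\xi,s)\,\kappa(s),\qquad \xi\ge s, \label{sum}
\end{equation}
valid for regular $\lambda$ when $\xi$ and $s$ are not zeros.

To prove it, we use a telescoping identity of the kind familiar from dilations of contractions \cite{SNF}:
\begin{equation}
\kappa(s)=\kappa(r)\,U(s,r)U^\dagger(s,r)+\sum_{r<\xi_j<s}\kappa_j\,u_j(s)u_j^\dagger(s),\qquad r<s. \label{tel}
\end{equation}
If there is one zero between $r$ and $s$, then by (\ref{cross}) and (\ref{uj}) this identity is $1=\mp T_j^2+R_j^2$, conjugated by $W_j(s)$ and multiplied by $\kappa_j$. The general case follows by induction on the number of zeros.

Now let $r\to-\infty$. If the zeros are bounded below, the first term on the right becomes the term $j=-\infty$. Otherwise $E_z$ changes sign infinitely often, so by (b) it is bounded for $\xi<0$. The norms $\|T_j\|$ are then uniformly smaller than one there, and the first term tends to zero geometrically. This proves (\ref{sum}) for $\xi=s$. For $\xi>s$ we multiply by $U(\xi,s)$, noting that only the terms with $\xi_j<s$ contribute.

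We shall combine (\ref{sum}) with the retarded Green function. For a plane wave, fixed-time completeness was derived from a Green function in \cite{DiP}.

\subsection{Scalar wave functions}

We use the following standard facts \cite{BGP}. The operator $D$ has retarded and advanced Green operators $G_R$ and $G_A=G_R^\dagger$. For $f\in C_0^\infty(\mathbb R^4)$, the only distribution that solves $D\Phi=f$ and vanishes at early times is $G_Rf$. Every solution with smooth compactly supported Cauchy data has the form $\Phi_f=i(G_R-G_A)f$.

The inner product at fixed time is
\[
(\Phi_1,\Phi_2)_t=\int\big\{\Phi_1^*(i\partial_t-A^0)\Phi_2+[(i\partial_t-A^0)\Phi_1]^*\Phi_2\big\}\,dx\,dy\,dz .
\]

\emph{Under conditions (a) and (b), the scalar solutions (\ref{modes}) obey the completeness relation}
\begin{equation}
\int d\lambda\sum_{j,n}\kappa_j\,\Phi_{\lambda,j,n}(x_1)\Phi^*_{\lambda,j,n}(x_2)=i(G_R-G_A)(x_1,x_2). \label{KGc}
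\end{equation}
\emph{Here $x_1,x_2$ are space-time points. After smearing with test functions and summing, the integral over $\lambda$ converges absolutely. Thus $\Phi_f=\int d\lambda\sum_{j,n}\Phi_{\lambda,j,n}c^f_{j,n}(\lambda)$ with $c^f_{j,n}=\kappa_j\int\Phi^*_{\lambda,j,n}f\,d^4x$. The solutions are orthonormal with signs $\kappa_j$, in the sense that}
\begin{equation}
(\Phi_h,\Phi_f)_t=\int d\lambda\sum_{j,n}\kappa_j\,c^{h}_{j,n}(\lambda)^*\,c^f_{j,n}(\lambda). \label{KGo}
\end{equation}
At $t_1=t_2$ the right-hand side of (\ref{KGc}) vanishes, and its derivative $i\partial_{t_1}$ equals $\delta(\mathbf r_1-\mathbf r_2)$. These are the usual equal-time relations.

For the proof, put $\hat f(\mu,\xi)=\int e^{i\mu\eta/2}f\,d\eta$ and $p=\mu-g$, and take principal branches of roots. Then, for every $\varepsilon>0$,
\begin{equation}
G_Rf=\frac1{8\pi i}\int_{\Im\mu=\varepsilon}d\mu\;e^{-i\mu\eta/2}p^{-1/2}(\xi)\,J(\mu,\xi),\qquad
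J=\int_{-\infty}^\xi U_\mu(\xi,s)\,p^{-1/2}(s)\hat f(\mu,s)\,ds. \label{GR}
\end{equation}
Indeed, the right-hand side solves $D\Phi=f$ by (\ref{S}). It vanishes when $\xi$ lies below its range on the support of $f$. The same is true of $\eta$, as one sees by letting $\varepsilon\to\infty$, since the integrand is analytic and $\|U_\mu\|\le1$. Hence it vanishes at early times and equals $G_Rf$.

We multiply (\ref{GR}) by $ih^*$, integrate with $d^4x=\frac12d\xi\,d\eta\,dx\,dy$, and let $\varepsilon\to+0$. At each regular $\lambda$ the limit exists, by (\ref{cross}) and the local integrability of $|p|^{-1/2}$. Appendix III supplies a majorant that is integrable in $\lambda$. We obtain
\[
\int h^*\,iG_Rf\,d^4x=\frac1{16\pi}\int d\lambda\iint_{\xi>s}\big\langle\hat h(\lambda,\xi),\,p^{-1/2}(\xi)U(\xi,s)p^{-1/2}(s)\hat f(\lambda,s)\big\rangle\,d\xi\,ds,
\]
with $p$ understood as $p+i0$. Since $p^{-1/2}=\kappa\,(p^{-1/2})^*$, the sum rule turns the kernel into
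\[
\sum_j\kappa_j\,[p^{-1/2}u_j](\xi)\,[p^{-1/2}u_j]^\dagger(s).
\]
The adjoint term $-iG_A$ gives the same kernel in the region $\xi<s$. Adding the two terms yields (\ref{KGc}). Finally, Green's identity gives $(\Phi_h,\Phi_f)_t=\int h^*\Phi_f\,d^4x$, and (\ref{KGo}) follows.

\subsection{Spinor wave functions}

The inner product is now $(\Psi_1,\Psi_2)_t=\int\Psi_1^\dagger\Psi_2\,dx\,dy\,dz$.

\emph{Under conditions (a) and (b), the spinor solutions (\ref{modes}) are orthonormal and complete at every fixed time:}
\begin{equation}
\begin{aligned}
&(\Psi_{\lambda,j,n},\Psi_{\tilde\lambda,\tilde\jmath,\tilde n})_t=\delta(\lambda-\tilde\lambda)\,\delta_{j\tilde\jmath}\,\delta_{n\tilde n},\\
&\int d\lambda\sum_{j,n}\Psi_{\lambda,j,n}(t,\mathbf r_1)\Psi^\dagger_{\lambda,j,n}(t,\mathbf r_2)=\delta(\mathbf r_1-\mathbf r_2).
\end{aligned} \label{Dc}
\end{equation}
\emph{Precisely, the map that sends test data $\Psi_0$ to $c_j(\lambda)=\int\Psi^\dagger_{\lambda,j}|_{t=0}\Psi_0\,d\xi\in\hh$ extends to a unitary operator $F$ from $L^2(\mathbb R^3;\mathbb C^4)$ onto the space of all measurable families with $\int d\lambda\sum_j\|c_j(\lambda)\|^2<\infty$. The solution with data $\Psi_0$ is $\int d\lambda\sum_j\Psi_{\lambda,j}c_j(\lambda)$, the integral being understood weakly.}

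For the proof we pass to the coordinates $t,\xi,v$. Then $\eta=2t-\xi$, and (\ref{Dir}) becomes a stationary problem,
\begin{equation}
i\partial_t\Psi=\Lambda\Psi,\qquad \Lambda=\begin{pmatrix}g&M\\ M&-2i\partial_\xi\end{pmatrix}. \label{Lam}
\end{equation}
The operator $\Lambda$ is symmetric and of first order, with constant leading coefficients and smooth lower terms. It is therefore essentially self-adjoint on $C_0^\infty$, and its solutions propagate within the light cone \cite{Ch}. Its domain consists of all $\Psi\in L^2$ for which the distribution $\Lambda\Psi$ lies in $L^2$.

We first find the spectral measure of a vector $(0,f)$ with $f\in C_0^\infty$. For $\mu=\lambda+i\varepsilon$, put
\begin{equation}
\varphi(\xi)=\frac1{2i}\int_{-\infty}^\xi e^{i\mu(\xi-s)/2}U_\mu(\xi,s)f(s)\,ds,\qquad \chi=\frac{M\varphi}{\mu-g}. \label{res}
\end{equation}
Then $(\mu-\Lambda)(\chi,\varphi)=(0,f)$, and
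\[
\frac d{d\xi}\|\varphi\|^2=-\varepsilon\big(\|\varphi\|^2+\|\chi\|^2\big)+\Im\langle\varphi,f\rangle .
\]
Integration shows that $(\chi,\varphi)\in L^2$, so (\ref{res}) is the resolvent applied to $(0,f)$. The matrix element $\int\langle f,\varphi\rangle d\xi$ is bounded uniformly in $\mu$. By Stone's formula, the spectral measure is absolutely continuous, and its density is
\[
\frac1{2\pi}\Re\iint_{\xi>s}e^{i\lambda(\xi-s)/2}\langle f(\xi),U(\xi,s)f(s)\rangle\,d\xi\,ds .
\]
By (\ref{sum}), this equals $\sum_j\|c_j(\lambda;f)\|^2$, where
\begin{equation}
c_j(\lambda;f)=\frac1{\sqrt{4\pi}}\int e^{-i\lambda\xi/2}u_j^\dagger(\xi)f(\xi)\,d\xi . \label{cf}
\end{equation}
By polarization, the rule $Fe^{-it\Lambda}(0,f)=e^{-it\lambda}c(\lambda;f)$ defines an isometry on the span of all vectors $e^{-it\Lambda}(0,f)$.

This span is dense. Indeed, a vector orthogonal to it generates a solution with $\varphi=0$ at all times. The lower row of (\ref{Lam}) gives $M\chi=0$, and $\chi=0$ because $M^2\ge m^2$. Thus $F$ extends to an isometry on the whole space, and $F\Lambda=\lambda F$ on the domain of $\Lambda$.

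Next we show that $F$ is onto. To any square-integrable family $c$ we attach
\begin{equation}
u(\lambda,\xi)=\sum_ju_j(\xi)c_j(\lambda). \label{u}
\end{equation}
By (\ref{sum}), the series converges and $\|u\|^2\le\sum_j\|c_j\|^2$. If $\xi_j$ is the only zero between $s$ and $\xi$, then
\begin{equation}
u(\lambda,\xi)-U(\xi,s)u(\lambda,s)=W_j(\xi)R_j\,c_j(\lambda). \label{jump}
\end{equation}
Suppose that $c$ is orthogonal to the range of $F$. For each $f$, the integrable function $\sum_j\langle c_j(\lambda),c_j(\lambda;f)\rangle$ then has zero Fourier transform and vanishes almost everywhere. Letting $f$ run through a countable dense set of test functions, we find $u(\lambda,\cdot)=0$ for almost every $\lambda$. Since $W_jR_j$ is invertible, (\ref{jump}) gives $c_j=0$ at every zero. Then (\ref{u}) gives $c_{-\infty}=0$ as well. Hence $F$ is unitary.

It remains to identify $F$ on the upper components. By continuity, (\ref{cf}) holds for every square-integrable $f$ with bounded support in $\xi$. For $f\in C_0^\infty$, the function $w=M^{-1}f$ is Lipschitz in $\xi$ (see Appendix III), and $(f,0)=\Lambda(0,w)+(0,2iw')$. Therefore
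\[
[F(f,0)]_j=\frac1{\sqrt{4\pi}}\int e^{-i\lambda\xi/2}u_j^\dagger(\lambda w+2iw')\,d\xi
=\frac{2i}{\sqrt{4\pi}}\int u_j^\dagger\big(e^{-i\lambda\xi/2}M^{-1}f\big)'d\xi .
\]
This is the pairing of $f$ with the upper component in (\ref{modes}). The expansion of the solution is the identity $e^{-it\Lambda}=F^\dagger e^{-it\lambda}F$. This proves (\ref{Dc}).

\section{Scattering and pair creation}

In this section we consider spinors. We call (\ref{modes}) the in-set and denote its coefficients by $c_j^{\rm in}$. The out-set is obtained by replacing $u_j$ with
\[
\tilde u_j(\xi)=\begin{cases}U^\dagger(s,\xi)W_j(s)R_j,&\xi<\xi_j,\\ 0,&\xi>\xi_j,\end{cases}
\]
where $s$ lies just to the left of $\xi_j$. If the zeros are absent or bounded above, we add $\tilde u_{+\infty}=U^\dagger(s_1,\xi)$, where $s_1$ is the smallest nonnegative integer to the right of all zeros, and put $\xi_{+\infty}=+\infty$. Telescoping $U^\dagger U$ to the right gives the sum rule (\ref{sum}) for $\tilde u_j$. The proof of (\ref{Dc}) therefore applies to the out-set too.

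The names are justified as follows. Let $\mathcal P_t(\cdot)$ be the probability of finding the particle in a given region at time $t$. For every normalized solution and every $\xi_*$,
\begin{equation}
\lim_{t\to-\infty}\mathcal P_t(\xi>\xi_*)=\int d\lambda\sum_{\xi_j>\xi_*}\|c_j^{\rm in}\|^2,\qquad
\lim_{t\to+\infty}\mathcal P_t(\xi<\xi_*)=\int d\lambda\sum_{\xi_j<\xi_*}\|c_j^{\rm out}\|^2 . \label{asy}
\end{equation}
Thus $\xi_j$ is the limiting value of $t-z$ in the remote past or future, as in Section 2.

To prove this, we use nested subspaces in the manner of \cite{LP}. Consider the subspace of solutions that vanish for $\xi<\xi_*$ at time $t$. It increases with $t$, because $\xi$ does not decrease along causal curves. As $t\to-\infty$, the corresponding projections converge to the projection onto the solutions that vanish for $\xi<\xi_*$ at all times. By (\ref{u}) and (\ref{jump}), these are exactly the solutions with $c_j^{\rm in}=0$ for $\xi_j<\xi_*$. This gives the first relation, and the second is its mirror image.

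We can now compare with the null-plane norm $\int\|\varphi\|^2d\eta$ used in \cite{BBG}. By Plancherel's theorem, on the plane $\xi=\xi_*$ it equals $\int\|u(\lambda,\xi_*)\|^2d\lambda$. If $E_z\equiv0$, almost every $\lambda$ has no zeros, and this is the fixed-time norm. If $E_z\not\equiv0$, then for a set of $\lambda$ of positive measure there is a zero to the right of $\xi_*$, or one to the left. The corresponding in-solutions or out-solutions form nonzero normalizable packets that vanish on the plane. Hence \emph{data on a null-plane determine all normalizable solutions if and only if $E_z\equiv0$.}

To relate the two sets, write $u(\lambda,\xi)=W_j(\xi)\gamma_j^-$ just to the left of $\xi_j$ and $u(\lambda,\xi)=W_j(\xi)\gamma_j^+$ just to the right. Relation (\ref{jump}) and its analogue for the out-set read
\[
\gamma_j^+=T_j\gamma_j^-+R_jc_j^{\rm in},\qquad \gamma_j^-=T_j\gamma_j^++R_jc_j^{\rm out}.
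\]
Solving for the outgoing quantities, we find
\begin{equation}
\begin{pmatrix}\gamma_j^+\\ c_j^{\rm out}\end{pmatrix}=\begin{pmatrix}T_j&R_j\\ R_j&-T_j\end{pmatrix}\begin{pmatrix}\gamma_j^-\\ c_j^{\rm in}\end{pmatrix},\qquad
\gamma_{j+1}^-=V_j\gamma_j^+,\quad V_j=W_{j+1}^\dagger(\xi)W_j(\xi). \label{Sm}
\end{equation}
The unitary operator $V_j$ does not depend on $\xi\in(\xi_j,\xi_{j+1})$. When the end families are present, $c^{\rm in}_{-\infty}=u(\lambda,s_0)$ and $c^{\rm out}_{+\infty}=u(\lambda,s_1)$. These relations give the whole scattering matrix. Between zeros its elements are $S_{kj}=0$ for $j>k$, $S_{kk}=-T_k$, and
\[
S_{kj}=R_kV_{k-1}T_{k-1}\cdots V_{j+1}T_{j+1}V_jR_j\quad\text{for }j<k .
\]

To obtain numbers of created pairs, one must choose a vacuum. We adopt the prescription of \cite{TTW}: a solution counts as a particle or an antiparticle according to the sign of $p$ on the interval where it begins (in-set) or ends (out-set), and the in-solutions with $p<0$ are filled.

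Let $O$ be the occupation operator of $\gamma_j^-$. Put $\vartheta=1$ if the in-family $j$ is filled, that is, if $g_j'>0$, and $\vartheta=0$ otherwise. The amplitudes $\gamma_j^-$ and $c_j^{\rm in}$ involve different in-families. By (\ref{Sm}), the occupation operators of $\gamma_j^+$ and $c_j^{\rm out}$ are therefore $T_jOT_j+\vartheta R_j^2$ and $R_jOR_j+\vartheta T_j^2$. The mean number $\mathcal N$ equals the occupation for $p>0$, and one minus the occupation for $p<0$. For either sign of $g'_j$ we obtain
\begin{equation}
\mathcal N_j^{\rm out}=T_j^2+R_j\,\mathcal N_j^-R_j,\qquad \mathcal N_{j+1}^-=V_jT_j(1-\mathcal N_j^-)T_jV_j^\dagger , \label{pairs}
\end{equation}
with $\mathcal N^-=0$ at the first zero, if there is one.

If $E_z$ does not change sign, there is at most one zero, and
\[
\mathcal N^{\rm out}=\exp\big[-\pi M^2(\xi_j)/|E_z(\xi_j)|\big].
\]
The spectrum of this operator depends only on the longitudinal fields on the plane $\xi=\xi_j$. For fields independent of $x,y$ with $H_z=0$ it reproduces the probabilities of \cite{TTW,HIM}, and for the fields (\ref{lin}) it gives (\ref{landau}). If $E_z$ changes sign, the crossed fields do affect the mean numbers, through the operators $V_j$ in (\ref{pairs}).

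\section*{Appendix}

\textbf{I.} We construct the evolution operator of
\begin{equation}
2iu'=q(\xi)K(\xi)u,\qquad \Im q\le0, \label{A1}
\end{equation}
for bounded piecewise continuous $q$ on a bounded interval $[s_-,s_+]$. Let $\DD$ be the space of $u\in\hh$ with finite norm $\|u\|_\DD=\|Lu\|+\|Xu\|$. By (a),
\begin{equation}
\|[L(\xi)-L(s)]u\|\le C|\xi-s|\,\|Xu\|, \label{A2}
\end{equation}
so the norms defined at different $\xi$ are uniformly equivalent.

By a solution we mean a function that is bounded in $\DD$ and satisfies (\ref{A1}) in the dual space $\DD^*$. We use the Lions--Magenes lemma \cite{Tem}: if $w\in L^2(\DD)$ and $w'\in L^2(\DD^*)$, then $w$ is continuous in $\hh$ and $(\|w\|^2)'=2\Re\langle w,w'\rangle$. For a solution it gives $(\|u\|^2)'=\Im q\,\|Lu\|^2\le0$. Solutions are therefore unique, and their norm does not increase.

Let $\tilde u$ solve an equation of the same type with coefficients $\tilde q,\tilde L$, where $\|(L-\tilde L)h\|\le d(\xi)\|Xh\|$. For $w=u-\tilde u$, the same lemma gives
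\begin{align}
(\|w\|^2)'&=\Im\big[q\|Lw\|^2+q\langle Lw,L\tilde u\rangle-\tilde q\langle\tilde Lw,\tilde L\tilde u\rangle\big]\nonumber\\
&\le C\big(|q-\tilde q|+|q|d\big)\big(\|u\|_\DD+\|\tilde u\|_\DD\big)^2. \label{A3}
\end{align}

Suppose first that $L$ is constant. Then $u=\exp(-\frac i2K\int q)\,u(s_-)$, and $\|Lu\|$ does not increase. For $X_n=\min(X,n)$ we have $\|[L,X_n^2]u\|\le2\|X_nu\|$, whence
\[
(\|X_nu\|^2)'=\Im\big[q\|X_nLu\|^2+q\langle[L,X_n^2]u,Lu\rangle\big]\le2|q|\,\|X_nu\|\,\|Lu\| .
\]
Letting $n\to\infty$, we see that $\|Xu\|$ grows at a rate of at most $|q|\|Lu\|$.

In the general case we replace $L(\xi)$ by a step function with mesh $\Delta$, as in Kato's method \cite{Kato}. By (\ref{A2}), $\|Lu\|$ jumps by at most $C\Delta\|Xu\|$ at each node. Thus, up to errors that vanish with $\Delta$, the pair $(\|Lu\|,\|Xu\|)$ is bounded by the solution of
\begin{equation}
y_1'=Cy_2,\qquad y_2'=|q|y_1 \label{A4}
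\end{equation}
with the same initial values. By (\ref{A3}) with $d=O(\Delta)$, the approximations converge in $\hh$, uniformly in $\xi$. They are bounded in $\DD$, so the limit is a solution and obeys the same bound.

The resulting contraction extends from $\DD$ to $\hh$. For real $q$ the construction also runs backwards, and the operator is unitary. For $q=(\mu-g)^{-1}$ it is analytic in $\mu$, being a bounded limit of analytic functions.

Near a zero of $p$ we need the estimate
\begin{equation}
\|u(\xi)\|_\DD\le C\Big(1+\int_{s_-}^\xi|q|\Big)\|u(s_-)\|_\DD . \label{A5}
\end{equation}
It holds if either $(s_+-s)|q(s)|$ or $(s-s_-)|q(s)|$ is bounded, and $C$ depends on $q$ only through that bound. In the first case, (\ref{A4}) gives
\[
y_1(\xi)=y_1(s_-)+C(\xi-s_-)y_2(s_-)+C\int_{s_-}^\xi(\xi-s)|q(s)|y_1(s)\,ds .
\]
Gronwall's inequality bounds $y_1$, and one integration bounds $y_2$. In the second case, since $y_2$ increases, we have $y_1(s)\le y_1(s_-)+C(s-s_-)y_2(s)$. Hence $y_2'\le|q|y_1(s_-)+Cy_2$, and Gronwall's inequality again gives (\ref{A5}).

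\medskip
\textbf{II.} We prove (\ref{W}) and (\ref{cross}). Let $p=\lambda+i\varepsilon-g$ with $\varepsilon\ge0$, and $q=1/p$. Near $\xi_j$ we compare (\ref{S}) with the \emph{frozen} equation, which has
\[
\tilde L=L(\xi_j),\qquad \tilde q=\frac{g'(\xi)}{g_j'\,p}.
\]
Its evolution operator is $\exp\{i\nu_j[\ln p(\xi)-\ln p(s)]\}$. We have $\Im\tilde q\le0$, $|q|\le C/|\xi-\xi_j|$ and $d\le C|\xi-\xi_j|$. Consequently,
\begin{equation}
|q-\tilde q|+|q|d\le C, \label{A6}
\end{equation}
and (\ref{A5}) applies on each side of $\xi_j$. Both bounds are uniform in $\varepsilon$.

Take $\varepsilon=0$, and put $\ell(s)=1+|\ln|s-\xi_j||$. Consider an exact solution and a frozen solution that coincide at a point $r$ near $\xi_j$, where their $\DD$-norm is at most $C\ell(r)$. By (\ref{A5}), their $\DD$-norms at points $s$ between $r$ and $\xi_j$ are at most $C\ell^2(s)$. By (\ref{A3}) and (\ref{A6}), the squared norm of their difference is at most $C|\int_r^{\xi_j}\ell^4ds|$. This tends to zero as $r\to\xi_j$.

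For $h\in\DD$, we apply this with the value $|p(r)|^{i\nu_j}h$ at $r$, and then with the value $U_\lambda(r,\xi)h$. By unitarity, both
\[
U_\lambda(\xi,s)|p(s)|^{i\nu_j}h\qquad\text{and}\qquad|p(s)|^{-i\nu_j}U_\lambda(s,\xi)h
\]
satisfy the Cauchy criterion as $s\to\xi_j$. Thus the unitary operators in (\ref{W}) converge together with their adjoints, and the limit is unitary.

Now take $\varepsilon>0$ and an interval $[s,\xi]$ as in (\ref{cross}). Put $\delta=\sqrt\varepsilon$, and let $\xi_-<\xi_j<\xi_+$ be the nearby points where $|\lambda-g|=\delta$. We compare $U_{\lambda+i\varepsilon}(\cdot,s)h$, $h\in\DD$, with the function $\tilde u$ that starts from $h$, follows the frozen equation on $[\xi_-,\xi_+]$, and follows (\ref{S}) with $\varepsilon=0$ elsewhere.

By (\ref{A5}) and the bound for constant $L$, both functions have $\DD$-norm at most $C|\ln\varepsilon|^3$. On the middle interval (\ref{A6}) holds. Outside it, $d=0$ and $|q-\tilde q|$ is at most $C\varepsilon$ divided by the squared distance to $\xi_j$. Therefore (\ref{A3}) gives
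\[
\|U_{\lambda+i\varepsilon}(\xi,s)h-\tilde u(\xi)\|^2\le C(\delta+\varepsilon/\delta)|\ln\varepsilon|^6\to0 .
\]

At the points $\xi_\pm$ the moduli of $p$ agree. Between them the argument of $p$ changes by $\phi\operatorname{sgn}g_j'$, where $\phi=\pi-2\arctan(\varepsilon/\delta)$. The frozen evolution operator is thus $e^{-\phi|\nu_j|}$, and
\[
\tilde u(\xi)=\big[U_\lambda(\xi,\xi_+)\delta^{i\nu_j}\big]\,e^{-\phi|\nu_j|}\,\big[\delta^{-i\nu_j}U_\lambda(\xi_-,s)\big]h\to W_j(\xi)T_jW_j^\dagger(s)h .
\]
Since $\DD$ is dense and all the operators are contractions, this proves (\ref{cross}). On an interval without zeros, $U_{\lambda+i\varepsilon}\to U_\lambda$ follows directly from (\ref{A3}).

\medskip
\textbf{III.} We first justify the operations with $M^{-1}$. Let $f$ be a test function and $w=M^{-1}f$. From $MX_nw=X_nf+[M,X_n]w$ we get $m\|Xw\|\le\|Xf\|+\|w\|$, so $w$ is bounded in $\DD$. By (\ref{A2}) and the resolvent identity, $w$ is a Lipschitz function of $\xi$ with values in $\hh$. It can therefore be paired with the derivative of a bounded function, and it can serve as a test function in (\ref{S}).

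We now find the majorant needed in (\ref{GR}), for $0<\varepsilon\le1$. In the scalar case, put $\psi=K^{-1}\hat f$. For $\rho=\min(m|v|/2,n)$ we have Agmon's identity
\[
\Re\langle e^{2\rho}\psi,K\psi\rangle=\|Pe^\rho\psi\|^2+\langle e^\rho\psi,(m^2-|\nabla\rho|^2)e^\rho\psi\rangle .
\]
As $\hat f$ has a fixed compact support in $v$, it follows that $e^{m|v|/2}\psi$ and $e^{m|v|/2}P\psi$ have norms at most $C\|\hat f\|$. With $\bar a=a(\xi,v)-a(s,v)$,
\[
K(\xi)-K(s)=-2\bar a\cdot P(s)+i\operatorname{div}\bar a+\bar a^2 .
\]
By (a) and the resolvent identity, $\psi$ is Lipschitz in $\xi$. Its norm and its Lipschitz constant decrease faster than any power of $|\lambda|$.

Put $w=p^{1/2}\psi$. The function $J+2iw$ vanishes for large negative $\xi$ and obeys $(2i\partial_\xi-K/p)(J+2iw)=-4w'$. The norm identity of Appendix I gives $\|J+2iw\|\le2\int\|w'\|d\xi$, and so $\|J\|\le4\int\|w'\|d\xi$. After smearing with $h$, the integrand over $\lambda$ in (\ref{GR}) is thus bounded, for every $n$, by
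\[
C_n(1+|\lambda|)^{-n}(1+I_1)\,I_2,\qquad I_1=\int\frac{|g'|\,d\xi}{|\lambda-g|^{1/2}},\qquad I_2=\int\frac{d\xi}{|\lambda-g|^{1/2}} .
\]
The integrals run over a bounded interval containing the supports in $\xi$, and they are bounded for large $|\lambda|$.

By Minkowski's inequality, $I_2$ and $I_3=\int|\lambda-g|^{-1/3}d\xi$ are locally in $L^{3/2}$ as functions of $\lambda$. By the Schwarz inequality and an integration by parts, with the real cube root,
\[
I_1^2\le I_3\int\frac{g'^2\,d\xi}{|\lambda-g|^{2/3}}=3I_3\Big\{\int g''(\lambda-g)^{1/3}d\xi-\big[g'(\lambda-g)^{1/3}\big]\Big\},
\]
where the square bracket denotes the boundary term. The expression in braces is locally bounded in $\lambda$, so $I_1$ is locally in $L^3$. By H\"older's inequality, the majorant is integrable.

\end{document}
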